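\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dbar}{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\title{The sharp condition for density in weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose closure has a Stein neighbourhood basis $\{\Omega^t\}$ with $\eta(t)\le d(\cdot,\partial\Omega^t)\le t$ on $\partial\Omega$. We prove that the functions holomorphic near $\Ob$ are dense in $H^2(\Omega,\varphi)$, for every weight $\varphi$ plurisubharmonic near $\Ob$, provided that
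$$
\int_0\frac{dt}{t\sqrt{\log(1/t)\,\log(1/\eta(t))}}=\infty .
$$
In every dimension, and for every $\eta$ for which this integral converges, density fails for some such $\Omega$, already with $\varphi=0$. This gives the optimal form of a theorem of Chen, Forn\ae ss and Wu.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a bounded domain $\Omega\subset\C^n$ and a plurisubharmonic (psh) function $\varphi$, write $H^2(\Omega,\varphi)$ for the Hilbert space of holomorphic functions $f$ on $\Omega$ with
$$
\|f\|^2:=\int_\Omega|f|^2e^{-\varphi}<\infty .
$$
Functions are integrated against Lebesgue measure, and $|E|$ is the Lebesgue measure of a set $E$. Let $\mathcal O(\Ob)$ be the space of functions holomorphic near $\Ob$. An old question asks when $\mathcal O(\Ob)\cap H^2(\Omega,\varphi)$ is dense in $H^2(\Omega,\varphi)$. For $n=1$ and $\varphi=0$ it is answered in terms of capacity by Havin \cite{Havin}; see also \cite{Bagby,Hedberg}. In several variables one looks for conditions on the way in which pseudoconvex domains approach $\Ob$ from outside.

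Throughout, $\eta$ is a positive nondecreasing function on an interval $(0,r_0]$, $r_0<1$, with $\eta(t)\le t$. We write $\delta_G(z)$ for the distance from $z$ to $\C^n\setminus G$. By an \emph{$\eta$-basis} of $\Ob$ we mean a Stein neighbourhood basis $\{\Omega^t\}_{0<t\le t_0}$, for some $t_0>0$, such that
\begin{equation}\label{eq:basis}
\eta(t)\le\delta_{\Omega^t}(z)\le t,\qquad z\in\partial\Omega .
\end{equation}
Chen \cite{Chen99} obtained density for $\varphi=0$ when $\eta$ is a power of $t$. Chen, Forn\ae ss and Wu \cite[Theorem 1.1]{CFW} proved it for all $\varphi$ psh near $\Ob$, when $\eta$ is continuous and
\begin{equation}\label{eq:old}
\int_0^{r_0}\frac{dt}{t\log[t/\eta(t)]}=\infty .
\end{equation}
They also allow smaller $\eta$ if $\Omega$ is assumed to carry a negative continuous psh function decaying like a power of $\delta_\Omega$. As far as we know, \eqref{eq:old} is the weakest condition on $\eta$ alone in the literature. This leaves the following question.

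\begin{problem}\label{problem}
For exactly which $\eta$ does the existence of an $\eta$-basis imply density?
\end{problem}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, and let $\varphi$ be psh near $\Ob$. Assume that $\Ob$ has an $\eta$-basis with
\begin{equation}\label{eq:new}
\int_0^{r_0}\frac{dt}{t\sqrt{\log(1/t)\,\log(1/\eta(t))}}=\infty .
\end{equation}
Then $\mathcal O(\Ob)\cap H^2(\Omega,\varphi)$ is dense in $H^2(\Omega,\varphi)$. More precisely, for $f\in H^2(\Omega,\varphi)$ and $\varepsilon>0$ there are a domain $G\supset\Ob$ and $F\in\mathcal O(G)$ with
\begin{equation}\label{eq:strong}
\int_\Omega|F-f|^2e^{-\varphi}+\int_{G\setminus\Omega}|F|^2e^{-\varphi}<\varepsilon .
\end{equation}
\end{theorem}

Condition \eqref{eq:new} cannot be weakened at all.

\begin{theorem}\label{th:sharp}
Suppose that the integral in \eqref{eq:new} is finite. Then for every $n\ge1$ there is a bounded pseudoconvex domain $\Omega\subset\C^n$ such that $\Ob$ has an $\eta$-basis and $\mathcal O(\Ob)$ is not dense in $H^2(\Omega,0)$.
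\end{theorem}

Thus \eqref{eq:new} is the answer to Problem \ref{problem} in each dimension, with or without weights. The answer concerns the class of domains with a given $\eta$. We do not claim a criterion for an individual domain.

\begin{remark}
Condition \eqref{eq:old} implies \eqref{eq:new}. For $\eta(t)=t^{(\log\log1/t)^p}$ with $p>0$, the former holds exactly when $p\le1$, and the latter exactly when $p\le2$. Moreover, the proof in \cite{CFW} shows that \eqref{eq:old} forces $\Omega$ to be hyperconvex, whereas \eqref{eq:new} does not. Details are in the Appendix.
\end{remark}

Let $K_{\Omega,\varphi}(z)=\sup\{|f(z)|^2:f\in H^2(\Omega,\varphi),\ \|f\|\le1\}$ be the Bergman kernel on the diagonal. Theorem \ref{th:main} has two consequences; the first extends \cite[Corollary 1.2]{CFW}.

\begin{corollary}\label{co:main}
Let $\Omega$, $\varphi$ and $\eta$ be as in Theorem \ref{th:main}.
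\begin{enumerate}
\item If $\Ob$ is polynomially convex and $\int_\Omega e^{-\varphi}<\infty$, then the polynomials are dense in $H^2(\Omega,\varphi)$.
\item If $\Omega^t$ decreases as $t\downarrow0$, then $K_{\Omega^t,\varphi}(z)\to K_{\Omega,\varphi}(z)$ for all $z\in\Omega$.
\end{enumerate}
\end{corollary}

As in \cite{CFW}, we cut $f$ off and correct the result with the Donnelly--Fefferman estimate. Since $\Omega$ need not be hyperconvex, the weight cannot come from barriers at all boundary points. We take for it a solution of the Monge--Amp\`ere equation whose density approximates $|f|^2e^{-\varphi}$. This turns the error into a Dirichlet integral of the cut-off function.

The main step, Proposition \ref{prop:key}, shows that these Dirichlet integrals, suitably normalised, are \emph{summable} over the scales. To prove it we solve a second Monge--Amp\`ere equation on a shrinking sequence of neighbourhoods of $\Ob$, and bound each Dirichlet integral by the $L^1$ increments of the solutions. The integrations by parts follow B\l ocki \cite{Blocki93}, and the boundary measures that appear are modelled on Demailly's \cite{Demailly}. The domain in Theorem \ref{th:sharp} is a Swiss cheese, and the duality argument applied to it is classical (compare \cite{Havin,Hedberg}). The point there is the choice of the number and size of the holes.

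\section{Preliminaries}

We normalise $dd^c=i\partial\dbar$, so that $du\wedge d^cu=i\partial u\wedge\dbar u$. Put $\beta=dd^c|z|^2$ and $x_\pm=\max\{\pm x,0\}$. Products of currents $dd^cu$, with $u$ continuous and psh, are taken in the sense of Bedford and Taylor \cite{BT76,BT82}. They are positive, local and multilinear, and weakly continuous under locally uniform convergence. If $v$ is psh and locally Lipschitz and $g$ is smooth, convex and nondecreasing, then regularisation gives
\begin{equation}\label{eq:chain}
dd^cg(v)\ge g''(v)\,dv\wedge d^cv .
\end{equation}
We shall use three known theorems.

\begin{theorem}[\cite{CKNS}]\label{th:CKNS}
Let $D$ be a smoothly bounded strongly pseudoconvex domain and let $h\in C^\infty(\overline D)$ be positive. There is a psh function $V\in C^\infty(\overline D)$ with $(dd^cV)^n=h\beta^n$ in $D$ and $V=0$ on $\partial D$.
\end{theorem}

\begin{theorem}[Comparison principle \cite{BT76,BT82}]\label{th:comp}
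Let $u,v\in C(\overline D)$ be psh on a bounded domain $D$, with $u\ge v$ on $\partial D$. Then $\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n$. If also $(dd^cu)^n\le(dd^cv)^n$, then $u\ge v$ in $D$.
\end{theorem}

\begin{theorem}[Donnelly--Fefferman estimate \cite{DF,Berndtsson,Blocki04}]\label{th:DF}
Let $\varphi$ be psh on a pseudoconvex domain $G$. Let $P$ be smooth and strictly psh on $G$, with $dP\wedge d^cP\le2\,dd^cP$. For every $\dbar$-closed $(0,1)$-form $\alpha$ with $L^2_{\rm loc}$ coefficients and $\int_G|\alpha|^2_{dd^cP}\,e^{-\varphi}<\infty$, there is a solution of $\dbar u=\alpha$ with
$$
\int_G|u|^2e^{-\varphi}\le C_0\int_G|\alpha|^2_{dd^cP}\,e^{-\varphi},
$$
where $C_0$ is an absolute constant.
\end{theorem}

The next lemma is a stability estimate for the Monge--Amp\`ere equation. We need it to be linear in the $L^1$ distance, and to hold when the two solutions have different boundary values.

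\begin{lemma}\label{lm:stab}
Let $U\le V$ be smooth psh functions on a bounded domain $D$ such that $(dd^cU)^n=(dd^cV)^n=\beta^n$ and $V\to0$ at $\partial D$. Let $\psi$ be continuous and psh on $D$, and suppose that $|U|,|V|,|\psi|\le A$. Then for $0<c<1$ and $\lambda>0$,
\begin{equation}\label{eq:stab}
\int_{\{V\le-c,\ V-U\ge\lambda\}}(dd^c\psi)^n\le\frac{C}{\lambda^{n+1}}\int_D(V-U),
\end{equation}
where $C=C(n,A,c)$. In particular, the choice $U=V-1$, $\lambda=1$ gives
\begin{equation}\label{eq:mass}
\int_{\{V\le-c\}}(dd^c\psi)^n\le C|D| .
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=V-U$, $b=\int_DZ$ and $w=(V+c/2)_-$. For $m\ge3$ the function $w^m$ is $C^2$ and has compact support in $D$. It suffices to show that
\begin{equation}\label{eq:goal}
\int Z^{n+1}w^{3n+2}(dd^c\psi)^n\lesssim b ,
\end{equation}
where implicit constants depend on $n$ and $A$. By regularisation we may assume that $\psi$ is smooth near the support of $w$.

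Write $\omega=dd^cV$, $\theta=dd^cU$, $\gamma=dV\wedge d^cV$, and
$$
T_j=\theta^j\wedge\omega^{n-1-j}\quad(0\le j<n),\qquad e_j=\theta^j\wedge\omega^{n-j}-\beta^n\quad(0\le j\le n).
$$
The eigenvalues of $\theta$ with respect to $\omega$ have product $1$. Hence $e_j\ge0$ by the arithmetic-geometric mean inequality, and $e_0=0$. We have $e_{j+1}-e_j=-dd^cZ\wedge T_j$ and
$$
dd^c(w^m)=-mw^{m-1}\omega+m(m-1)w^{m-2}\gamma .
$$
So Stokes' theorem gives
$$
\int w^me_{j+1}+m(m-1)\int Zw^{m-2}\gamma\wedge T_j=\int w^me_j+m\int Zw^{m-1}(\beta^n+e_j).
$$
Take $m=j+3$. The right side is $\lesssim b+\int w^{j+2}e_j$, so induction on $j$ yields
$$
\int w^{j+2}e_j\lesssim b\quad(0\le j\le n),\qquad\int Zw^{j+1}\gamma\wedge T_j\lesssim b\quad(0\le j<n).
$$
The closed form $\Theta=dd^c(U+e^V)$ is comparable to $\theta+\omega+\gamma$. As $\gamma\wedge\gamma=0$, we conclude that
\begin{equation}\label{eq:Theta}
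\int Zw^{n+2}\,\Theta^n\lesssim b .
\end{equation}

Now let $a\ge2$ and $m\ge3$ be integers. In the expansion of $dd^c(Z^aw^m)$, the Cauchy--Schwarz inequality bounds the cross term from below by
$$
-aZ^{a-2}w^m\,dZ\wedge d^cZ-am^2Z^aw^{m-2}\gamma .
$$
The first of these terms is absorbed by $a(a-1)Z^{a-2}w^m\,dZ\wedge d^cZ$. Since $dd^cZ\ge-\theta$, we get $dd^c(Z^aw^m)\ge-C_{a,m,A}\,Z^{a-1}w^{m-2}\Theta$. Therefore, for $T=\Theta^i\wedge(dd^c\psi)^{n-1-i}$,
$$
\int Z^aw^m\,dd^c\psi\wedge T=\int(\psi-A)\,dd^c(Z^aw^m)\wedge T\le 2A\,C_{a,m,A}\int Z^{a-1}w^{m-2}\,\Theta\wedge T .
$$
Apply this with $(a,m)=(n+1-i,\,3n+2-2i)$ for $i=0,\dots,n-1$. Together with \eqref{eq:Theta}, this proves \eqref{eq:goal}.
\end{proof}

The second lemma combines the inequality of B\l ocki \cite{Blocki93} with the Lelong--Jensen formula of \cite{Demailly}. We include the short proof.

\begin{lemma}\label{lm:Jensen}
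Let $M,g,\psi$ be continuous psh functions on a domain $D$. Assume that $\{M\le0\}$ is compact, $g\ge0$ and $|\psi|\le1$. Then
$$
\int M_-^n\,dd^cg\wedge(dd^c\psi)^{n-1}\le2^{n-1}n!\int_{\{M=0\}}g\,\big(dd^c(M+M_+)\big)^n .
$$
\end{lemma}

\begin{proof}
Let $m\ge2$, and let $T$ be a product of $n-1$ factors taken from $dd^cg$, $dd^c\psi$ and $dd^cM$. If all functions are smooth, then $dd^c(M_-^m)\ge-mM_-^{m-1}dd^cM$, and hence
$$
\int M_-^m\,dd^c\psi\wedge T=\int(\psi-1)\,dd^c(M_-^m)\wedge T\le2m\int M_-^{m-1}\,dd^cM\wedge T .
$$
The inequality between the outer terms extends to continuous functions by regularisation. Using it for $m=n,\dots,2$, we bound the left side of the lemma by $2^{n-1}n!$ times
$$
\int M_-\,dd^cg\wedge(dd^cM)^{n-1}=\int g\,(dd^cM_+-dd^cM)\wedge(dd^cM)^{n-1}.
$$
The measure multiplying $g$ is zero on $\{M>0\}$ and nonpositive on $\{M<0\}$. On $\{M=0\}$ it is at most $dd^cM_+\wedge(dd^cM)^{n-1}\le(dd^c(M+M_+))^n$.
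\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{co:main}}

We first choose a sequence of scales. Put $\sigma(s)=\log(1/\eta(e^{-s}))$. This function is nondecreasing, $\sigma(s)\ge s$, and \eqref{eq:new} reads
\begin{equation}\label{eq:news}
\int^\infty\frac{ds}{\sqrt{s\,\sigma(s)}}=\infty .
\end{equation}
By monotonicity, $\sum_m\sqrt{4^m/\sigma(4^m)}=\infty$. Group the indices $m$ according to the integer $p$ for which $4^{p-1}<\sigma(4^m)\le4^p$. Each group is finite. If $m$ is the largest element of a group, the group contributes at most $4\sqrt{4^m/4^p}$ to the sum. List the resulting pairs $(4^m,4^p)$ in increasing order as $(s_j,\sigma_j)$, $j\ge1$, omitting finitely many so that $s_1\ge16$ and $e^{-s_1}\le t_0$. Then
\begin{equation}\label{eq:scales}
s_{j+1}\ge4s_j,\qquad\sigma_{j+1}\ge4\sigma_j,\qquad\sigma_j\ge\sigma(s_j),\qquad\sum_j\sqrt{s_j/\sigma_j}=\infty .
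\end{equation}
Set
$$
t_j=e^{-s_j},\qquad\eta_j=e^{-\sigma_j},\qquad\delta_j=\delta_{\Omega^{t_j}},\qquad v_j=-\log\delta_j .
$$
By Oka's lemma, $v_j$ is psh on $\Omega^{t_j}$. By \eqref{eq:basis},
\begin{equation}\label{eq:dist}
\delta_j\ge\eta_j\quad\text{and}\quad\delta_\Omega\le\delta_j\le\delta_\Omega+t_j\qquad\text{on }\Ob .
\end{equation}

Next we construct nested neighbourhoods of $\Ob$ which leave room for small translations. Fix $R>1$ with $\Ob\subset B(0,R-1)$, and let $D_0=B(0,R)$. Put $\rho_0=1/2$, and for $j\ge1$ put
$$
\rho_j=\eta_j/8,\qquad X_j=\{z:d(z,\Ob)\le\eta_j/4\}.
$$
Suppose that $D_{j-1}$ has been chosen, with $D_{j-1}\supset X_{j-1}$ if $j\ge2$. The open set
$$
G_j=\{\delta_{D_{j-1}}>\rho_{j-1}\}\cap\{\delta_j>\eta_j/2\}
$$
is pseudoconvex. It contains the connected compact set $X_j$, by \eqref{eq:dist} and because $\eta_j<\eta_{j-1}/2$ for $j\ge2$. Choose a smoothly bounded strongly pseudoconvex domain $D_j$ with $X_j\subset D_j\Subset G_j$. Then
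\begin{equation}\label{eq:vbounds}
-\log(2R+1)\le v_j\le\sigma_j+1\qquad\text{on }D_j .
\end{equation}

For $j\ge1$ let $V_j$ be the solution of
$$
(dd^cV_j)^n=\beta^n\ \text{ in }D_j,\qquad V_j=0\ \text{ on }\partial D_j
$$
given by Theorem \ref{th:CKNS}, extended by zero to $\C^n$. Comparison with $|z|^2-R^2$, and with the solutions on balls inside $\Omega$, gives
\begin{equation}\label{eq:Vbounds}
-R^2\le V_j\le0,\qquad V_j\le-\delta_\Omega^2\ \text{ on }\Omega .
\end{equation}
If $j\ge2$ and $|a|\le\rho_{j-1}$, then $D_j+a\subset D_{j-1}$, and the comparison principle gives
\begin{equation}\label{eq:mono}
V_{j-1}(\cdot+a)\le V_j\qquad\text{on }\C^n .
\end{equation}
In particular the $V_j$ increase with $j$. The numbers
\begin{equation}\label{eq:bj}
b_j:=\int_{\C^n}(V_j-V_{j-1})=\int_{\C^n}\big(V_j-V_{j-1}(\cdot+a)\big)\qquad(j\ge2)
\end{equation}
are nonnegative, and $\sum_jb_j\le R^2|D_0|$.

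In the next two statements $0<c<1$, and implicit constants depend only on $n$, $R$ and $c$.

\begin{lemma}\label{lm:volume}
For all $k\ge1$ and all real $y$,
$$
\big|\{z\in D_k:V_k\le-c,\ v_k\ge y\}\big|\lesssim\sigma_k^2e^{-2y}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:vbounds}, the psh function $\psi=e^{v_k/\sigma_k}+|z|^2$ is bounded on $D_k$ by $e^2+R^2$. By \eqref{eq:chain} and \eqref{eq:vbounds},
$$
(dd^c\psi)^n\ge dd^c(e^{v_k/\sigma_k})\wedge\beta^{n-1}\gtrsim\sigma_k^{-2}|\nabla v_k|^2\beta^n .
$$
Since $\delta_k$ is a distance function, $|\nabla v_k|=e^{v_k}$ almost everywhere. Now apply \eqref{eq:mass}.
\end{proof}

Fix $k_0$ with $\log\sigma_{k_0}\ge\sigma_1$. The following estimate is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\psi$ be a smooth psh function on $D_0$ with $|\psi|\le1$, and put
$$
I_k(\psi)=\int_{\{V_k\le-c,\ s_k/2\le v_k\le3s_k/4\}}dv_k\wedge d^cv_k\wedge(dd^c\psi)^{n-1}.
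$$
Then
$$
\sum_{k\ge k_0}\frac{I_k(\psi)}{s_k\sigma_k}\lesssim1 .
$$
\end{proposition}

\begin{proof}
We shall show that for $k\ge k_0$,
\begin{equation}\label{eq:key}
\frac{I_k(\psi)}{s_k}\lesssim\sigma_k\sum_{j=2}^k2^{j-k}b_j+\log\sigma_k .
\end{equation}
This suffices, because $\sum b_j\lesssim1$ and $\sigma_k\ge4^k$. Fix $k$, and let $l<k$ be the largest index with $\sigma_l\le\log\sigma_k$.

\emph{Step 1. Reduction to a boundary integral.} Define
$$
c_k=c/4,\qquad c_{j-1}=c_j+\kappa\,2^{-(k-j)/(n+1)}\quad(l<j\le k).
$$
Here $\kappa=\kappa(n,c)>0$ is so small that $c_l\le c/2$, whatever $k$ and $l$ are. Take vectors $a_l,\dots,a_{k-1}\in\C^n$ with $|a_j|\le\rho_j$; we shall average over them at the end. Put
$$
U_j(z)=V_j(z+a_j+\dots+a_{k-1}),\qquad D_j'=D_j-(a_j+\dots+a_{k-1}),
$$
with $U_k=V_k$ and $D_k'=D_k$. By \eqref{eq:mono} and \eqref{eq:bj},
\begin{equation}\label{eq:U}
D_k'\subset\dots\subset D_l',\qquad U_l\le\dots\le U_k,\qquad\int_{D_j'}(U_j-U_{j-1})\le b_j\quad(l<j\le k).
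\end{equation}
On $D_j'$ define
$$
M_j=\max_{l\le i\le j}(U_i+c_i),\qquad\nu_j=\big(dd^c(M_j+(M_j)_+)\big)^n .
$$
The $M_j$ are continuous, psh and bounded by $R^2+1$. Write $M=M_k$. Then
$$
V_k+c/4\le M\le V_k+c/2\qquad\text{on }D_k .
$$
Hence $\{M\le0\}$ is a compact subset of $\{V_k\le-c/4\}$, and $M_-\ge c/2$ on $\{V_k\le-c\}$.

Choose a smooth convex function $g$ with $g=0$ on $(-\infty,0]$, $0\le g'\le1$, and $g''\ge1/s_k$ on $[s_k/2,3s_k/4]$. Then $0\le g(x)\le x_+$. By \eqref{eq:chain} and Lemma \ref{lm:Jensen},
$$
\frac{I_k(\psi)}{s_k}\lesssim\int M_-^n\,dd^cg(v_k)\wedge(dd^c\psi)^{n-1}\lesssim\int_{\{M=0\}}(v_k)_+\,d\nu_k .
$$
Let $\Sigma_j$ be the set of points of $\{M=0\}$ at which $j$ is the largest index with $U_j+c_j=0$. Near each point of $\Sigma_j$ we have $M=M_j$, so $\nu_k=\nu_j$ on $\Sigma_j$. Put
$$
y_j=n\sigma_j+2\log\sigma_k,\qquad Y_j=\{z\in D_k:V_k\le-c/4,\ v_k\ge y_j\}.
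$$
The set $Y_j$ is compact and does not depend on the vectors $a_i$. Since $v_k\le2\sigma_k$ on $D_k$, we obtain
\begin{equation}\label{eq:split}
\frac{I_k(\psi)}{s_k}\lesssim\sum_{j=l}^ky_j\,\nu_j(\Sigma_j)+\sigma_k\sum_{j=l}^k\nu_j(Y_j).
\end{equation}

\emph{Step 2. The first sum.} On $\Sigma_j$ we have $U_j=-c_j\le-c/4$. For $j=l$, estimate \eqref{eq:mass} on $D_l'$ gives $\nu_l(\Sigma_l)\lesssim1$, and $y_l\le(n+2)\log\sigma_k$.

Let $j>l$. On $\Sigma_j$ we also have $U_{j-1}\le-c_{j-1}$, and thus
$$
U_j-U_{j-1}\ge\kappa\,2^{-(k-j)/(n+1)} .
$$
Apply \eqref{eq:stab} on $D_j'$ to the pair $U_{j-1}\le U_j$ and the psh function $M_j+(M_j)_+$. In view of \eqref{eq:U}, this gives $\nu_j(\Sigma_j)\lesssim2^{k-j}b_j$. By the choice of $l$ we have $\sigma_j>\log\sigma_k$, so
$$
y_j\le(n+2)\sigma_j\le(n+2)4^{j-k}\sigma_k .
$$
Therefore the first sum in \eqref{eq:split} is bounded by a constant times the right side of \eqref{eq:key}, for every choice of the $a_i$.

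\emph{Step 3. The second sum.} By \eqref{eq:vbounds}, $Y_k$ is empty. Let $l\le j<k$. The measure $\nu_j$ depends weakly continuously on $(a_l,\dots,a_{k-1})$. So $\nu_j(Y_j)$ is an upper semicontinuous, hence measurable, function of these vectors.

Freeze all $a_i$ with $i\ne j$, and let $\tilde U$ and $\tilde\nu$ denote $U_j$ and $\nu_j$ for $a_j=0$. Changing $a_j$ translates all of $U_l,\dots,U_j$ by the same vector. Consequently
$$
U_j=\tilde U(\cdot+a_j),\qquad\nu_j(Y_j)=\tilde\nu(Y_j+a_j).
$$
Since $U_j\le V_k\le-c/4$ on $Y_j$, the set $Y_j+a_j$ lies in $\{\tilde U\le-c/4\}$ whenever $|a_j|\le\rho_j$. By Fubini's theorem and \eqref{eq:mass},
$$
\int_{|a_j|\le\rho_j}\nu_j(Y_j)\,da_j\le|Y_j|\;\tilde\nu\big(\{\tilde U\le-c/4\}\big)\lesssim|Y_j| .
$$
By Lemma \ref{lm:volume}, the mean value of $\nu_j(Y_j)$ over the $a_i$ is therefore
$$
\lesssim\rho_j^{-2n}|Y_j|\lesssim e^{2n\sigma_j}\,\sigma_k^2\,e^{-2y_j}=\sigma_k^{-2}.
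$$
So the last term of \eqref{eq:split} has mean value $\lesssim k/\sigma_k\le1$. The left side of \eqref{eq:split} does not depend on the $a_i$, and averaging proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\|f\|=1$ and $\varepsilon>0$. Let $\mu$ be the measure on $\Omega$ with density $|f|^2e^{-\varphi}$. Choose $0<c<1$, $L\ge2R^2$ and $k_1\ge k_0$ such that
\begin{equation}\label{eq:choice}
\mu(\{\delta_\Omega^2<2c\})<\varepsilon,\qquad\mu(E)<\varepsilon\ \text{ whenever }|E|\le2(2R^2/L)^n,\qquad t_{k_1}\le2c .
\end{equation}

\emph{Step 1. The cut-off function.} For $k\ge k_1$ define $\chi_k$ on $\Omega$ to be $1$ where $v_k\le s_k/2$, to be $0$ where $v_k\ge3s_k/4$, and to be affine in $v_k$ in between. By \eqref{eq:dist},
$$
\chi_k=1\ \text{ where }\delta_\Omega\ge\sqrt{t_k},\qquad\chi_k=0\ \text{ where }\delta_\Omega\le t_k .
$$
So $\chi_k$, extended by zero, is Lipschitz and has compact support in $\Omega$. Since $\sqrt{t_{k+1}}<t_k$, the gradients of the $\chi_k$ have disjoint supports. For an integer $N>k_1$, to be fixed in Step 3, put
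$$
p_k=\sqrt{s_k/\sigma_k},\qquad S=\sum_{k=k_1}^Np_k,\qquad\chi=\frac1S\sum_{k=k_1}^Np_k\chi_k .
$$
Then $0\le\chi\le1$, and $\chi=1$ where $\delta_\Omega^2\ge2c$.

\emph{Step 2. The weight.} Smooth functions are dense in $L^1$ and $\dbar\chi$ is bounded. So there is a positive $h\in C^\infty(\overline{D_0})$ with
\begin{equation}\label{eq:h}
\int_{D_0}h\le2,\qquad\int_\Omega|\dbar\chi|_\beta^2\,\big(|f|^2e^{-\varphi}-h\big)_+\le\frac\varepsilon L .
\end{equation}
Let $\psi_0$ solve $(dd^c\psi_0)^n=h\beta^n$ in $D_0$ with zero boundary values. Put
$$
\psi=\psi_0+|z|^2-R^2,\qquad\omega=dd^c\psi .
$$
Then $\psi<0$ on $D_0$, $\omega\ge\beta$ and $\omega^n\ge h\beta^n$. On the set $\{\psi<-L\}$ we have
$$
\psi_0<-\frac L2\le\frac{L}{2R^2}\,(|z|^2-R^2).
$$
By the comparison principle, this set has measure at most $2(2R^2/L)^n$.

Write $V=V_N$, and define
$$
E=\Omega\cap\big(\{\delta_\Omega^2<2c\}\cup\{\psi<-L\}\big),\qquad W=\{V\le-c\}\cap\{\psi\ge-2L\}.
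$$
By \eqref{eq:choice}, $\mu(E)<2\varepsilon$. By \eqref{eq:Vbounds}, $V\le-2c$ on $\Omega\setminus E$.

\emph{Step 3. The Dirichlet integral of $\chi$.} Take a smooth convex nondecreasing function $\xi\ge-3L$ with $\xi(x)=x$ for $x\ge-2L$. Then $\tilde\psi=\xi(\psi)/(3L)$ is smooth and psh, $|\tilde\psi|\le1$, and $\omega=3L\,dd^c\tilde\psi$ on $W$. By \eqref{eq:mono}, $W\subset\{V_k\le-c\}$ for $k\le N$. Proposition \ref{prop:key} now gives
\begin{align*}
\int_W|\dbar\chi|_\omega^2\,\omega^n&=n\int_Wd\chi\wedge d^c\chi\wedge\omega^{n-1}\\
&\le\frac{n(3L)^{n-1}}{S^2}\sum_{k=k_1}^N\frac{s_k}{\sigma_k}\cdot\frac{16\,I_k(\tilde\psi)}{s_k^2}\le\frac{C(n,R,c)\,L^{n-1}}{S^2}.
\end{align*}
The constant does not depend on $N$ or $h$. By \eqref{eq:scales} we may therefore fix $N$, before choosing $h$, so that the last quantity is at most $\varepsilon/L$. We have $|\dbar\chi|_\omega\le|\dbar\chi|_\beta$, and $\beta^n$ is $2^nn!$ times Lebesgue measure. Together with \eqref{eq:h}, this yields
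\begin{equation}\label{eq:dirichlet}
\int_{W\cap\Omega}|\dbar\chi|^2_\omega\,d\mu\le\frac{2\varepsilon}L .
\end{equation}

\emph{Step 4. Solving the $\dbar$-equation.} On $D_N$ put $P=-\log(-V)-\log(-\psi)$. Then
\begin{equation}\label{eq:P}
dd^cP\ge\frac{dV\wedge d^cV}{V^2}+\frac{d\psi\wedge d^c\psi}{\psi^2}+\frac{\omega}{-\psi},
\end{equation}
so $P$ satisfies the hypothesis of Theorem \ref{th:DF}. Fix a smooth function $\tau:\mathbb R\to[0,1]$ with $\tau=0$ on $(-\infty,1]$ and $\tau=1$ on $[2,\infty)$. Set
$$
\zeta=\chi\cdot\tau(-V/c)\cdot\big(1-\tau(-\psi/L)\big).
$$
Then $\zeta=1$ on $\Omega\setminus E$. The product of the last two factors vanishes off $W$. Their gradients vanish on $\Omega\setminus E$, and by \eqref{eq:P} have length at most an absolute constant in the metric $dd^cP$. On $W$ we have $dd^cP\ge\omega/(2L)$. Hence, by \eqref{eq:dirichlet},
$$
\int_\Omega|\dbar\zeta|^2_{dd^cP}\,d\mu\le C\mu(E)+CL\int_{W\cap\Omega}|\dbar\chi|_\omega^2\,d\mu\le C'\varepsilon,
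$$
where $C$ and $C'$ are absolute constants.

Let $G$ be a member of the Stein neighbourhood basis which is contained in $D_N$ and on which $\varphi$ is psh. Extend $\zeta f$ by zero to $G$. Theorem \ref{th:DF} gives $u$ with
$$
\dbar u=\dbar(\zeta f),\qquad\int_G|u|^2e^{-\varphi}\le C_0C'\varepsilon .
$$
The function $F=\zeta f-u$ is holomorphic on $G$. For it, the left side of \eqref{eq:strong} is at most $2\mu(E)+2C_0C'\varepsilon\le(4+2C_0C')\varepsilon$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
(1) By the Oka--Weil theorem, every $F\in\mathcal O(\Ob)$ is a uniform limit of polynomials on $\Ob$. Since $e^{-\varphi}$ is integrable, it is also their limit in $H^2(\Omega,\varphi)$.

(2) Clearly $K_{\Omega^t,\varphi}\le K_{\Omega,\varphi}$ on $\Omega$. Let $\|f\|\le1$, and let $F$ and $G$ be as in \eqref{eq:strong}. For small $t$ we have $\Omega^t\subset G$, so the norm of $F$ in $H^2(\Omega^t,\varphi)$ is at most $1+\sqrt\varepsilon$. Also $F(z)\to f(z)$ as $\varepsilon\to0$. Hence $\liminf_{t\to0}K_{\Omega^t,\varphi}(z)\ge|f(z)|^2$. Now take the supremum over $f$.
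\end{proof}

\section{Proof of Theorem \ref{th:sharp}}

As before, let $\sigma(s)=\log(1/\eta(e^{-s}))$. The integral in \eqref{eq:news} is now finite. It stays finite when $\sigma(s)$ is replaced by $\min\{\sigma(s),s^2\}$. This change increases $\eta$, and so only strengthens the conclusion. We may thus assume that $\sigma(s)\le s^2$ for large $s$. In this section we put, for large $k$,
$$
s_k=2^k,\qquad t_k=e^{-s_k},\qquad\sigma_k=\sigma(s_{k-1}),\qquad\ell_k=t_k/4,\qquad\rho_k=2e^{-\sigma_k}=2\eta(t_{k-1}).
$$
Integration over $[s_{k-2},s_{k-1}]$ shows that $\sum_k\sqrt{s_k/\sigma_k}<\infty$. In particular $\sigma_k/s_k\to\infty$. Let $N_k$ be the least power of $2$ which is at least $\sqrt{s_k\sigma_k}$. Then $N_k$ is nondecreasing, $N_k\le s_k^2$ for large $k$, and
\begin{equation}\label{eq:two}
\sum_k\frac{s_k}{N_k}<\infty,\qquad\sum_k\frac{N_k}{\sigma_k}<\infty .
\end{equation}
We write $\Delta(p,r)$ for the open disc with centre $p$ and radius $r$, and $\D=\Delta(0,1)$.

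\smallskip
\emph{Step 1. The domain.} Fix $m$ so large that $2N_kt_k\le\ell_{k-1}$ and $\sigma_k\ge4s_k$ for all $k\ge m$. Start from the real interval $[0,\ell_{m-1}]$, and reset $N_{m-1}=1$. For $k\ge m$, choose inside each interval of stage $k-1$ exactly $N_k/N_{k-1}$ closed intervals of length $\ell_k$, at mutual distance at least $t_k$. This gives $N_k$ intervals of stage $k$. Let $E$ be the compact set of points which lie in an interval of every stage.

To each interval of stage $k\ge m$, with midpoint $x$, attach the point $p=x+i\ell_k$ and the \emph{hole} $\overline{\Delta(p,\rho_k)}$. The larger discs $\Delta(p,\ell_k/2)$ are pairwise disjoint, and their closures lie in the part of $\Delta(0,1/2)$ above the real axis. The holes accumulate exactly on $E$. Let $\Omega$ be $\D$ with $E$ and all holes removed. This is a domain, and $\Ob$ is $\overline\D$ minus the interiors of the holes.

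\smallskip
\emph{Step 2. The $\eta$-basis.} Let $k\ge m$ and $t_{k+1}<t\le t_k$. Then $\eta(t)\le\rho_j/2$ for $m\le j\le k+1$. Define $\Omega^t$ by removing from $\Delta(0,1+\eta(t))$ the discs $\overline{\Delta(p,\rho_j-\eta(t))}$, where $p$ runs over the centres of the stages $j\le k+1$. These planar domains form a Stein neighbourhood basis of $\Ob$, and $\delta_{\Omega^t}\ge\eta(t)$ on $\Ob$.

On $\partial\D$, and on the boundaries of the holes of stage at most $k+1$, we have $\delta_{\Omega^t}=\eta(t)\le t$. Any other point of $\partial\Omega$ lies within distance $3\ell_{k+1}<t$ of a centre of stage $k+1$, and this centre is outside $\Omega^t$. So \eqref{eq:basis} holds.

\smallskip
\emph{Step 3. Failure of density.} Let $\mu$ be the probability measure on $E$ which gives mass $1/N_k$ to each interval of stage $k$. Two points of $E$ at distance less than $t_k$ lie in the same interval of stage $k$. Hence, by \eqref{eq:two},
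$$
\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)\le s_m+\sum_{k\ge m}\frac{s_{k+1}}{N_k}<\infty .
$$
For $x,y\in E$ we have $\int_\D|z-x|^{-1}|z-y|^{-1}\le C(1+\log(1/|x-y|))$. Therefore
$$
f(z)=\int\frac{d\mu(x)}{z-x}
$$
belongs to $H^2(\Omega,0)$.

For a centre $p$ of stage $k$, let $u_p$ be the continuous function which is $1$ on the hole, $0$ outside $\Delta(p,\ell_k/2)$, and harmonic in between. Then
$$
\int|\nabla u_p|^2=\frac{2\pi}{\log(\ell_k/2\rho_k)}\le\frac C{\sigma_k}.
$$
Take $u_0\in C_0^\infty(\D)$ equal to $1$ on $\Delta(0,1/2)$. Let $w_j=u_0-\sum u_p$, the sum being over the centres of stage at most $j$. The $u_p$ have essentially disjoint supports, so \eqref{eq:two} shows that $\partial w_j/\partial\bar z$ converges in $L^2$. Hence
$$
\Lambda(F)=\lim_{j\to\infty}\int_\Omega F\,\frac{\partial w_j}{\partial\bar z}
$$
is a bounded linear functional on $H^2(\Omega,0)$. Each $w_j$ is Lipschitz and is constant on every hole, so $\partial w_j/\partial\bar z=0$ almost everywhere off $\Omega$.

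Let $F\in\mathcal O(\Ob)$. A neighbourhood of $\Ob$ contains all but finitely many holes. So for large $j$ the function $F$ is holomorphic near the support of $w_j$, and Stokes' theorem gives $\Lambda(F)=0$. On the other hand $w_j=1$ near $E$, and the Cauchy--Pompeiu formula gives
$$
\int_\Omega f\,\frac{\partial w_j}{\partial\bar z}=-\pi\int w_j\,d\mu=-\pi .
$$
Thus $\Lambda(f)\ne0$, and $f$ is not in the closure of $\mathcal O(\Ob)$. This proves the theorem for $n=1$.

\smallskip
\emph{Step 4. Higher dimensions.} The sets $\Omega^t\times\Delta(0,1+\eta(t))^{n-1}$ form an $\eta$-basis for the closure of the pseudoconvex domain $\Omega\times\D^{n-1}$. If $F$ is holomorphic near this closure, then $F(\cdot,0)\in\mathcal O(\Ob)$, and the sub-mean value inequality gives
$$
\pi^{n-1}\int_\Omega|F(\cdot,0)-f|^2\le\int_{\Omega\times\D^{n-1}}|F(z)-f(z_1)|^2 .
$$
By Step 3, $f(z_1)$ cannot be approximated by such $F$. \qed

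\section{Appendix: Examples for Theorem \ref{th:main}}

We justify the Remark in the Introduction. In the variable $s=\log(1/t)$, condition \eqref{eq:old} says that $\int^\infty ds/(\sigma(s)-s)=\infty$. Suppose that the integral in \eqref{eq:news} is finite. Since
$$
\int_{s/2}^s\frac{dx}{\sqrt{x\,\sigma(x)}}\ge\frac12\sqrt{\frac s{\sigma(s)}},
$$
we have $\sigma(s)/s\to\infty$. Then $\sigma(s)-s\ge\sqrt{s\,\sigma(s)}$ for large $s$, and the integral in \eqref{eq:old} converges at $0$. So \eqref{eq:old} implies \eqref{eq:new}.

For $\eta(t)=t^{(\log\log1/t)^p}$ we have $\sigma(s)=s(\log s)^p$. The integrals in \eqref{eq:old} and \eqref{eq:new} then behave like
$$
\int^\infty\frac{ds}{s(\log s)^p}\qquad\text{and}\qquad\int^\infty\frac{ds}{s(\log s)^{p/2}},
$$
respectively. This gives the two ranges of $p$.

\begin{proposition}
Let $1<p\le2$ and $\eta(t)=t^{(\log\log1/t)^p}$. There is a bounded domain $\Omega\subset\C$ which is not hyperconvex and whose closure has an $\eta$-basis.
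\end{proposition}

\begin{proof}
Carry out Steps 1 and 2 of the proof of Theorem \ref{th:sharp} with $N_k=1$ for all $k$. These steps then require only that $\sigma_k/s_k\to\infty$. The set $E$ is a single point $x_0$. There is one hole at each stage $k$; it has radius $2e^{-\sigma_k}$, and its distance from $x_0$ is comparable to $e^{-s_k}$. The Wiener series of $\C\setminus\Omega$ at $x_0$ is thus comparable to $\sum_ks_k/\sigma_k$, hence to $\sum_kk^{-p}<\infty$. By Wiener's criterion \cite[Theorem 5.4.1]{Ransford}, $x_0$ is an irregular boundary point. So $\Omega$ is not hyperconvex.
\end{proof}

Theorem \ref{th:main} applies to these domains and to their products with polydiscs. None of them is hyperconvex, so none has a basis satisfying \eqref{eq:old}.

\end{document}
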